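\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\re{\textnormal{Re}}
\def\im{\textnormal{Im}}
\def\sign{\textnormal{sign}}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\r{{\mathbb R}}
\def\c{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\d{{\textnormal d}}
\def\i{{\textnormal i}}
\def\ee{{\textnormal e}}
\def\ds{{\mathcal S}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{On the supremum of a stable process and Brownian motion in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the signs of a strictly stable L\'evy process with parameters $(\alpha,\rho)$ can be read from one planar Brownian motion, by recording the side through which it leaves a wedge of opening $\pi\alpha$ whose vertex recedes in the direction given by the angle $\pi\alpha\rho$. This extends Spitzer's construction of the Cauchy process to all $\alpha\in(0,2)$. It also answers Kuznetsov's question about the probabilistic meaning of Doney's classes. They are the cases in which the vertex moves along a mirror of the reflection group of the wedge, and Doney's product formula is the method of images. We then prove that Doney's list is complete: for irrational $\alpha$, the Wiener-Hopf factor of any other stable process satisfies no algebraic differential equation. Finally, adding a drift to the Brownian motion leads to a family of tempered stable processes, which contains the normal inverse Gaussian processes. We find their Wiener-Hopf factors in closed form for every killing rate.
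\end{abstract}

\noindent{\it Keywords}: stable process, supremum, Wiener-Hopf factorization, Doney classes, planar Brownian motion, intertwining, method of images, double sine function

\medskip
\noindent{\it 2020 Mathematics Subject Classification}: 60G52, 60G51, 60J65

\section{Introduction}

Let $X$ be a strictly stable L\'evy process with $X_0=0$, index $\alpha\in(0,2)$ and positivity parameter $\rho:=\p(X_1>0)$. We choose the unit of time so that
\begin{equation}\label{Psi}
\Psi(u):=-\ln\e\big[e^{\i uX_1}\big]=|u|^\alpha e^{\pi\i\alpha(1/2-\rho)\sign(u)},\qquad u\in\r .
\end{equation}
We assume that $X$ has jumps of both signs, that is,
\begin{equation}\label{adm}
0<\alpha\rho<1,\qquad 0<\alpha(1-\rho)<1 .
\end{equation}
The value $\alpha=1$ is allowed and gives the Cauchy process with drift. Put $S_t:=\sup_{s\le t}X_s$ and $\tau_x:=\inf\{t:X_t>x\}$, and let $\ee(q)$ be an independent exponential time of rate $q$. By scaling, the laws of $S_t$ and $\tau_x$ are determined by the Wiener-Hopf factor
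$$
\phi(z):=\e\big[e^{-zS_{\ee(1)}}\big].
$$

In 1956 Darling \cite{Darling} wrote $\ln\phi$ as an integral in the symmetric case, and Heyde \cite{Heyde} later removed the symmetry assumption. Bingham \cite{Bingham} treated processes without positive jumps and did not expect the integral to be computable in other cases. In 1987 Doney \cite{Doney} found a dense set of exceptions. He proved that $\phi$ is a rational function of $z$ and $z^\alpha$ when $X$ belongs to one of the classes ${\mathcal C}_{k,l}$, defined by
\begin{equation}\label{Ckl}
\rho+k=l/\alpha,\qquad k,l\in\zz .
\end{equation}
For general parameters Kuznetsov \cite{Kuz2011} expressed $\phi$ and the Mellin transform of $S_1$ through the double gamma function. His formulas lead to series for the density of $S_1$ whose convergence depends on the arithmetic nature of $\alpha$ \cite{HubKuz,Kuz2013,HackKuz}. Other proofs were given by Kuznetsov and Pardo \cite{KP}, who used exponential functionals, and by Kuznetsov and Kwa\'snicki \cite{KK}, who used the double sine function.

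In all of this work, condition \eqref{Ckl} enters through an analytic cancellation. Kuznetsov \cite[Problem 1]{Kuz2013} asked what it means probabilistically, and whether the formulas for the classes ${\mathcal C}_{k,l}$ can be derived from such an interpretation. As far as we know, the question has remained open.

Our answer rests on a representation which holds for all parameters. Let $W$ be a wedge of opening $\pi\alpha$, and let $v$ be the unit vector in $W$ at angle $\pi\alpha\rho$ from its first side. For each $t\ge0$, record the side through which one fixed planar Brownian motion leaves the translated wedge $W-tv$. We prove in Section \ref{sec_wedge} that, jointly in $t$, this record has the law of the sign of $-X_t$. A version for other starting points gives
\begin{equation}\label{key}
\p\big(S_{\ee(q)}>x\big)=\e\Big[\exp\big(-x(q\ell)^{1/\alpha}\big)\Big],\qquad q,x>0 .
\end{equation}
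Here the Brownian motion starts on the first side, at distance one from the vertex, and $\ell$ is the first $t$ at which the exit side changes. The proof uses no fluctuation theory.

We draw three consequences from this picture. In Section \ref{sec_images} we show that \eqref{Ckl} holds exactly when the vertex $-tv$ moves along a mirror of the reflection group of $W$. The method of images then stops after finitely many steps and produces Doney's formula. The integer $|k|$ counts the images of the vertex, and $|l|$ counts those that fall into the doubled wedge. In Section \ref{sec_converse} we prove that there are no other closed forms of this kind, which makes Bingham's expectation precise and confirms it off the mirrors. In Section \ref{sec_drift} we add a drift to the Brownian motion. This produces tempered stable processes with explicit Wiener-Hopf factors, and the same mirrors give new elementary formulas. Theorems \ref{thm_main}, \ref{thm_converse} and \ref{thm_drift} are the new results. Theorems \ref{thm_angle} and \ref{thm_images} derive known formulas from the representation, as was asked in \cite{Kuz2013}.

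Some cases of the representation have been seen before. For $\alpha=1$ the wedge is a half-plane, and it is Spitzer's construction of the Cauchy process \cite{Spitzer}. For $\alpha=1/2$ the wedge is a quadrant, and it follows from the law of Brownian passage times. Stable processes embedded in planar Brownian motion through its cone points were found by Le Gall \cite{LeGall} and by Duplantier, Miller and Sheffield \cite{DMS}, and for $1/2<\alpha<1$ our Corollary \ref{cor_field} can be deduced from \cite{DMS}. Boxma and Ivanovs \cite{BI} related two coupled queues to the Wiener-Hopf factors of a difference of subordinators. We know of no earlier version for $\alpha<1/2$ or $\alpha>1$. Our proof is an intertwining argument in the spirit of \cite{RP,CPY}. Arithmetic conditions on the angles of a wedge are familiar from water waves on a beach \cite{Lewy} and from stationary reflected Brownian motion \cite{DM,BEFHR}. The classification in \cite{BEFHR} was our model for Section \ref{sec_converse}.

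\section{Brownian representation of the signs of $X$}\label{sec_wedge}

We identify the plane with $\c$ and define
$$
W:=\{re^{\i\omega}: r>0,\ 0<\omega<\pi\alpha\},\qquad v:=e^{\pi\i\alpha\rho}.
$$
The sides of $W$ are $W_+:=(0,\infty)$ and $W_-:=e^{\pi\i\alpha}(0,\infty)$. Powers are taken with the argument in $[0,\pi\alpha]$ on $\overline W$, and in $[0,\pi]$ on the closed upper half-plane. Thus $y\mapsto y^\alpha$ maps $\r$ onto $\partial W$. We put $\sign(\zeta):=\pm1$ for $\zeta\in W_\pm$ and $\sign(0):=0$, so that this map preserves signs. We also write $(\pm\i u)^\alpha:=u^\alpha e^{\pm\pi\i\alpha/2}$ for $u>0$.

Condition \eqref{adm} says that $v$ makes an angle in $(0,\pi)$ with each side. Therefore every line parallel to $v$ meets $\partial W$ exactly once, even when $W$ is not convex. Let $h(\zeta)$ be the real number for which $\zeta+h(\zeta)v\in\partial W$. The function $h$ is Lipschitz, and $\overline W-tv=\{h\le t\}$. In particular these wedges increase with $t$.

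\begin{definition}
Let $B$ be a planar Brownian motion with $B_0\in\partial W$. Its exit process is
$$
\xi_t:=B_{T_t}+tv,\qquad\textnormal{where}\quad T_t:=\inf\{s: B_s\notin\overline W-tv\},\quad t\ge0 .
$$
\end{definition}

The times $T_t$ are finite, and $\xi$ is a right-continuous process with values in $\partial W$. By the exterior cone condition, Brownian motion leaves $W$ and $\overline W$ at the same time, which we denote by $T$. In particular $\xi_0=B_0$. The strong Markov property at the times $T_t$ shows that $\xi$ is a Markov process with transition operators
$$
\Pi_tf(\zeta)=\e\big[f(B_T)\,\big|\,B_0=\zeta+tv\big].
$$
If $f$ is bounded and continuous on $\overline W$ and holomorphic in $W$, optional stopping gives
\begin{equation}\label{shift}
\Pi_tf(\zeta)=f(\zeta+tv).
\end{equation}

We compare $\xi$ with $Y_t:=Y_0-X_t$. Let $\sigma$ be a positive stable random variable, independent of $X$ and of the increments of $B$, with
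$$
\e[e^{-z\sigma}]=\exp\big(-z^{\min(\alpha,1/\alpha)}\big),\qquad \re(z)\ge0 .
$$
For $\alpha=1$ this means $\sigma=1$. Here is the main result of the paper.

\begin{theorem}\label{thm_main}
Let $0\le t_1<\dots<t_n$.
\begin{itemize}
\item[(i)] If $\alpha\le1$, $B_0=\zeta\in\partial W$ and $Y_0=\zeta^{1/\alpha}\sigma$, then
$$
\big(\sign(Y_{t_1}),\dots,\sign(Y_{t_n}),\,Y_{t_n}\big)\stackrel{d}{=}
\big(\sign(\xi_{t_1}),\dots,\sign(\xi_{t_n}),\,\xi_{t_n}^{1/\alpha}\sigma\big).
$$
\item[(ii)] If $\alpha\ge1$, $Y_0=y\in\r$ and $B_0=y^\alpha\sigma$, then
$$
\big(\sign(Y_{t_1}),\dots,\sign(Y_{t_n}),\,Y_{t_n}^\alpha\sigma\big)\stackrel{d}{=}
\big(\sign(\xi_{t_1}),\dots,\sign(\xi_{t_n}),\,\xi_{t_n}\big).
$$
\end{itemize}
In particular, if $B_0=0$, then for every $\alpha\in(0,2)$ the processes $\sign(\xi_t)$ and $\sign(-X_t)$ have the same finite-dimensional distributions.
\end{theorem}

\begin{proof}
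Let $P_t$ be the transition operators of $Y$, and let $e_u(y):=e^{\i uy}$. By \eqref{Psi},
\begin{equation}\label{Pt}
P_te_u=e^{-tv(-\i u)^\alpha}e_u,\qquad u>0 .
\end{equation}

(i) Define a Markov kernel from $\partial W$ to $\r$ by $\Lambda f(\zeta):=\e[f(\zeta^{1/\alpha}\sigma)]$. For $u>0$ and $\zeta\in\overline W$ the number $-\i u\zeta^{1/\alpha}$ has non-negative real part, so
$$
\Lambda e_u(\zeta)=\exp\big(-(-\i u)^\alpha\zeta\big).
$$
This function is bounded and continuous on $\overline W$ and holomorphic in $W$. Hence \eqref{shift} and \eqref{Pt} give $\Pi_t\Lambda e_u=\Lambda P_te_u$. Complex conjugation gives the same for $u<0$. Therefore
$$
\Pi_t\Lambda=\Lambda P_t .
$$
Let $K_1,\dots,K_n$ be operators of multiplication by functions of the sign. Since $\sigma>0$, they commute with $\Lambda$. It follows that for every bounded Borel function $f$
$$
\Lambda P_{t_1}K_1P_{t_2-t_1}K_2\cdots P_{t_n-t_{n-1}}K_nf=\Pi_{t_1}K_1\Pi_{t_2-t_1}K_2\cdots\Pi_{t_n-t_{n-1}}K_n\Lambda f ,
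$$
which is statement (i).

(ii) Now define a Markov kernel from $\r$ to $\partial W$ by $\Lambda f(y):=\e[f(y^\alpha\sigma)]$. For $c\notin\overline W$ let $f_c(\zeta):=1/(\zeta-c)$. Since $\pi\alpha<\arg c<2\pi$ and $\alpha\ge1$, we have $\re\big(c(-\i u)^\alpha\big)<0$ for $u>0$. We claim that
\begin{equation}\label{fc}
\e\big[f_c(y^\alpha\sigma)\big]=\int_0^\infty e^{\i uy+c(-\i u)^\alpha}\,\d(-\i u)^\alpha,\qquad \im(y)\ge0 .
\end{equation}
If $y=\i r$ with $r>0$, then $(-\i u)^\alpha y^\alpha=(ur)^\alpha$, and so
$$
f_c(y^\alpha\sigma)=\int_0^\infty e^{-(ur)^\alpha\sigma+c(-\i u)^\alpha}\,\d(-\i u)^\alpha .
$$
Taking expectations gives \eqref{fc} for such $y$. Both sides of \eqref{fc} are holomorphic in the upper half-plane and continuous on its closure, so the claim follows.

By \eqref{Pt}, applying $P_t$ to the right-hand side of \eqref{fc} replaces $c$ by $c-tv$, which also lies outside $\overline W$. By \eqref{shift}, we have $\Pi_tf_c=f_{c-tv}$. Hence the probability measures $P_t\Lambda(y,\cdot)$ and $\Lambda\Pi_t(y,\cdot)$ give the same integral to every $f_c$. Differentiating in $c$, we see that they also give the same integral to every polynomial in $f_c$.

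The function $f_c$ maps $\partial W\cup\{\infty\}$ homeomorphically onto a Jordan curve. By Walsh's theorem \cite{Walsh}, every continuous real function on a Jordan curve is a uniform limit of real parts of polynomials. So the two measures coincide, that is,
$$
P_t\Lambda=\Lambda\Pi_t .
$$
Again $\Lambda$ commutes with functions of the sign, and we conclude as in (i).
\end{proof}

From now on $\ell:=\inf\{t:\xi_t\in W_-\}$ refers to the Brownian motion started at $B_0=1$.

\begin{corollary}\label{cor_sup}
Formula \eqref{key} holds. Moreover, with independent factors,
\begin{equation}\label{fixed}
S_1/\sigma\stackrel{d}{=}\ell^{-1/\alpha}\quad\textnormal{if }\alpha\le1,\qquad\qquad
S_1\stackrel{d}{=}(\sigma\ell)^{-1/\alpha}\quad\textnormal{if }\alpha\ge1 .
\end{equation}
\end{corollary}

\begin{proof}
The first time at which $Y$ or $\xi$ has sign $-1$ is the hitting time of an open set by a right-continuous process. It is therefore determined by the signs at rational times, and Theorem \ref{thm_main} applies to it. By scaling, this time has the law of $x^\alpha\tau_1$ when $Y_0=x>0$, and the law of $r\ell$ when $B_0=r>0$. Thus $\sigma^\alpha\tau_1\stackrel{d}{=}\ell$ if $\alpha\le1$, and $\tau_1\stackrel{d}{=}\sigma\ell$ if $\alpha\ge1$. Since $\tau_1\stackrel{d}{=}S_1^{-\alpha}$, this is \eqref{fixed}. In both cases, integrating out $\sigma$ gives
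$$
\e\big[\exp(-x(q\ell)^{1/\alpha})\big]=\e\big[\exp(-qx^\alpha\tau_1)\big]=\p\big(S_{\ee(q)}>x\big).\qedhere
$$
\end{proof}

Rogers \cite{Rogers} proved that the law of $S_{\ee(q)}$ is a mixture of exponential laws. Formula \eqref{key} identifies the mixing variable as a Brownian functional. Other multiplicative factorizations of $S_1$ can be found in \cite{Kuz2011,LS}.

When $\alpha<1$, a single Brownian motion represents all values of $\rho$ at once.

\begin{corollary}\label{cor_field}
Let $\alpha<1$. Let $T^1_x$ and $T^2_y$ be the first passage times at the levels $-x$ and $-y$ of two standard Brownian motions with correlation $-\cos(\pi\alpha)$. Let $\sigma^1,\sigma^2$ be independent subordinators with Laplace exponent $z^\alpha$. Then the random fields ${\mathbf 1}\{T^1_x>T^2_y\}$ and ${\mathbf 1}\{\sigma^1_x>\sigma^2_y\}$, $x,y>0$, have the same finite-dimensional distributions.
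\end{corollary}

\begin{proof}
Write $B=B^1+B^2e^{\pi\i\alpha}$ with $B_0=0$. Up to a common change of time scale, $B^1$ and $B^2$ are the two correlated Brownian motions. For $\zeta=x+ye^{\pi\i\alpha}$, the path $\zeta+B$ leaves $W$ through $W_+$ exactly when $T^1_x>T^2_y$. The characteristic function of $\sigma^1_x-\sigma^2_y$ at $u>0$ is $\exp(-(-\i u)^\alpha\zeta)$. So the proof of Theorem \ref{thm_main}(i) applies with the successive shifts $(t_j-t_{j-1})v$ replaced by arbitrary points of $\overline W$. It shows that the two fields have the same law along any finite sequence which increases in both coordinates.

Both fields increase in $x$ and decrease in $y$. Hence the event that a field equals one on a finite set does not change if we delete every point $(x,y)$ for which the set contains another point $(x',y')$ with $x'\le x$ and $y'\ge y$. The remaining points form an increasing sequence. The probabilities of these events determine the finite-dimensional distributions.
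\end{proof}

\section{The Wiener-Hopf factor and the method of images}\label{sec_images}

The map $\zeta\mapsto z=-\zeta^{-1/\alpha}$ sends $W$ conformally onto the upper half-plane, with $W_-$ going to $(0,\infty)$ and $W_+$ to $(-\infty,0)$. Note that $z^\alpha=e^{\pi\i\alpha}/\zeta$. We first show that, in these coordinates, Darling's integral is an expected angle. It is the angle at which the exit point is seen from $-v$, the position of the vertex at time one.

\begin{theorem}\label{thm_angle}
The function $\phi$ extends holomorphically and without zeros to a sector $|\arg z|<\pi+\delta$ with $\delta>0$. For $\zeta\in W$,
\begin{equation}\label{angle}
\arg\phi\big(-\zeta^{-1/\alpha}\big)=-\e\big[\arg(B_T+v);\,B_T\in W_+\,\big|\,B_0=\zeta\big].
\end{equation}
In particular
\begin{equation}\label{bc}
(1+vs^\alpha)\,\phi(se^{\pi\i})>0,\qquad s>0 .
\end{equation}
The random variable $\ell^{1/\alpha}$ has density $-\im\,\phi(se^{\pi\i})/(\pi s)$, $s>0$.
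\end{theorem}

\begin{proof}
Let $\eta(s):=\arg(1+vs^\alpha)\in(0,\pi\alpha\rho)$ and define
$$
G(z):=\exp\left(-\frac1\pi\int_0^\infty\eta(s)\,\frac{z\,\d s}{s(s+z)}\right).
$$
The function $\eta$ extends holomorphically to a small sector around $(0,\infty)$, where it is $O(|s|^\alpha)$ at zero and $\pi\alpha\rho+O(|s|^{-\alpha})$ at infinity. Rotating the ray of integration, we find that $G$ is holomorphic and zero-free in a sector $|\arg z|<\pi+\delta$. We also find that, uniformly for $|\arg z|\le\pi$,
\begin{equation}\label{growth}
G(z)\to1\quad\textnormal{as }z\to0,\qquad\qquad |G(z)|\asymp|z|^{-\alpha\rho}\quad\textnormal{as }z\to\infty .
\end{equation}
In the upper half-plane, $\arg G$ is the Poisson integral of the function which equals $-\eta(s)$ at $-s<0$ and vanishes on $(0,\infty)$. By conformal invariance, \eqref{angle} and \eqref{bc} hold with $G$ in place of $\phi$. It remains to find the law of $\ell$ and to prove that $G=\phi$.

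Put $g(\zeta):=G(-\zeta^{-1/\alpha})$, which is $O(|\zeta|^\rho)$ at the vertex, and let
$$
U(\zeta):=-\frac1{\pi\alpha}\,\im\int_0^\zeta g(w)\frac{\d w}{w}.
$$
This function is harmonic in $W$, smooth up to $W_+$ and continuous on $\overline W$. It vanishes on $\overline{W_-}$, because $g$ is real there. In polar coordinates $\partial_\omega U=-\re(g)/(\pi\alpha)$. So by \eqref{growth} the function $U$ is bounded, and $U(re^{\i\omega})\to1-\omega/(\pi\alpha)$ as $r\to\infty$, uniformly in $\omega$. Let $V(t,\zeta):=U(\zeta/t)$, and write $\partial_v$ for the derivative in $\zeta$ in the direction $v$. With $w=\zeta/t$, property \eqref{bc} of $G$ gives
\begin{equation}\label{oblique}
(\partial_v-\partial_t)V(t,\zeta)=-\frac{1}{\pi\alpha t}\,\im\,\frac{(w+v)g(w)}{w}=0,\qquad \zeta\in W_+ .
\end{equation}

Let $B_0=1$, $L_s:=\max_{r\le s}h(B_r)$ and $Z_s:=B_s+L_sv$. The process $Z$ stays in $\overline W$, the continuous process $L$ increases only when $Z\in\partial W$, and $\xi_t=Z_{T_t}$. In other words, $Z$ is Brownian motion reflected in the direction $v$, and $\xi$ is its trace on the boundary.

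Let $H$ be the first time at which $Z\in\overline{W_-}$. We check that $\ell=L_H$ almost surely. If $t<L_H$, then $T_t<H$ and $\xi_t\in W_+$, so $\ell\ge L_H$. For the converse, by the strong Markov property at $H$, it is enough to know that $\xi$ enters $W_-$ immediately when it starts at the vertex. This follows from Blumenthal's zero-one law, since then $\p(\xi_t\in W_-)=\rho>0$ for all $t>0$.

Fix $t>0$ with $\p(\ell=t)=0$, and let $R$ be the first time at which $L=t$. By It\^o's formula and \eqref{oblique}, $V(t-L_s,Z_s)$ is a bounded local martingale on $[0,H\wedge R)$. If $\ell<t$, then $H<R$ and its final value is $0$. If $\ell>t$, then $R<H$ and $Z_R\in W_+$, so its final value is $1$. Thus $\p(\ell>t)=U(1/t)$, and by continuity this holds for all $t>0$.

Differentiating, we see that $\ell^{1/\alpha}$ has density $-\im\,G(se^{\pi\i})/(\pi s)$. Finally, \eqref{key} and Cauchy's formula in the slit plane, which is justified by \eqref{growth}, give
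$$
\phi(z)=\e\left[\frac{\ell^{1/\alpha}}{z+\ell^{1/\alpha}}\right]=-\frac1\pi\int_0^\infty\frac{\im\,G(se^{\pi\i})}{z+s}\,\d s=G(z).\qedhere
$$
\end{proof}

Formula \eqref{angle} invites the method of images. The angle seen from $-v$ has the required values on $W_+$ but not on $W_-$. We correct it by the angle seen from the mirror image of $-v$, which spoils the values on $W_+$, and we continue in this way. The correction ends if one of the images lies on the line in which it is to be reflected next.

\begin{definition}
The mirrors of $W$ are the axes of the reflections in the group generated by the reflections in the two sides of $W$. They are the lines $e^{\pi\i\alpha j}\r$, $j\in\zz$.
\end{definition}

\begin{theorem}\label{thm_images}
The process $X$ belongs to a Doney class if and only if the vertex $-tv$ moves along a mirror of $W$. If \eqref{Ckl} holds, then $\phi=I/J$ for $k>0$ and $\phi=J/I$ for $k<0$, where
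$$
I(z):=\prod_{j=0}^{|k|-1}\Big(1+(-1)^lz^\alpha e^{\pi\i\alpha(|k|-1-2j)}\Big),\qquad
J(z):=\prod_{n=0}^{|l|-1}\Big(1+(-1)^kze^{\pi\i(|l|-1-2n)/\alpha}\Big).
$$
In the variable $\zeta$, the factors of $I$ vanish at $|k|$ successive mirror images of the vertex $-v$. The zeros of $J$ correspond to those images which lie in the doubled wedge $0\le\arg\zeta<2\pi\alpha$, counted as many times as this wedge covers them.
\end{theorem}

\begin{proof}
The vector $v$ lies on the line $e^{-\pi\i\alpha k}\r$ exactly when $\alpha(\rho+k)$ is an integer. This proves the first statement.

Assume \eqref{Ckl}, so that $v=(-1)^le^{-\pi\i\alpha k}$. By \eqref{adm} we have $k\ne0$, and $l$ has the sign of $k$. The $j$-th factor of $I$ equals $1-\zeta_j/\zeta$, where
$$
\zeta_j:=-(-1)^le^{\pi\i\alpha(|k|-2j)} .
$$
The point $\zeta_0$ is $-v$ if $k<0$ and is its reflection $-\bar v$ if $k>0$. The reflection in $W_-$ sends $\zeta_j$ to $\zeta_{|k|-1-j}$, and the reflection in $W_+$ sends $\zeta_j$ to $\zeta_{|k|-j}$. So alternate reflections, starting from $\zeta_0$ with the one in $W_-$, run through $\zeta_0,\dots,\zeta_{|k|-1}$ and stop at a fixed point.

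On $W_-$ the factors of $I$ are real or come in conjugate pairs, so $I$ is real there. On $W_+$ the same is true for all factors with $j\ge1$. At $z=se^{\pi\i}$ the remaining factor equals $1+vs^\alpha$ if $k<0$, and $1+\bar vs^\alpha$ if $k>0$. By \eqref{bc}, the function
$$
J_0:=I\,\phi^{-\sign(k)}
$$
is therefore real on the whole real line. It is holomorphic in the upper half-plane and continuous on its closure. By \eqref{growth} it has polynomial growth and $J_0(0)=1$. The Schwarz reflection principle shows that $J_0$ is a polynomial.

Since $\phi$ has no zeros, the zeros of $J_0$ are the zeros of $I$ in the sector $-\pi<\arg z\le\pi$, with the same multiplicities. This sector corresponds to the doubled wedge. The $j$-th factor of $I$ vanishes at $z=e^{\pi\i t}$, $-1<t\le1$, when
$$
\alpha\,(t+|k|-1-2j)=|l|-1-2n\quad\textnormal{for some }n\in\zz .
$$
As $j$ and $t$ vary, the left-hand side covers the interval $(-\alpha|k|,\alpha|k|]$ exactly once. We have $\big|\alpha|k|-|l|\big|=\alpha\rho<1$. Hence the solutions correspond to $n=0,\dots,|l|-1$, and the zeros are $-(-1)^ke^{\pi\i(|l|-1-2n)/\alpha}$. This set is invariant under inversion, so $J_0=J$.
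\end{proof}

The formula for $\phi$ is due to Doney \cite{Doney}. Together with Theorem \ref{thm_angle} it shows that $\ell^{1/\alpha}$ has an elementary density on the mirrors. The law of $S_1$ is then given by \eqref{fixed}, and \eqref{key} gives its Mellin transform:
$$
\e[S_1^w]=\frac{\Gamma(1+w)}{\Gamma(1+w/\alpha)}\,\e\big[\ell^{-w/\alpha}\big],\qquad -\alpha\rho<w<\alpha .
$$
For example, if $1/2<\alpha<1$ and $k=l=1$, there is a single image. In this case $\phi(z)=(1-z^\alpha)/(1-z)$, and $\ell^{1/\alpha}$ has density $\pi^{-1}\sin(\pi\alpha)s^{\alpha-1}/(1+s)$. The processes with one-sided jumps, which we have excluded, are the limiting cases in which the vertex moves along the line containing one of the sides.

\section{The Wiener-Hopf factor outside Doney's classes}\label{sec_converse}

Off the mirrors, the sequence of images does not stop. We now show that no other method can give a comparable formula. Elementary, Liouvillian, hypergeometric and elliptic functions all satisfy algebraic differential equations, and so does everything obtained from them by finitely many algebraic operations, compositions and integrations. For irrational $\alpha$ the next theorem excludes all such expressions.

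\begin{theorem}\label{thm_converse}
The following statements are equivalent.
\begin{itemize}
\item[(a)] The process $X$ belongs to a Doney class.
\item[(b)] The function $\phi$ is rational in $z$ and $z^\alpha$.
\item[(c)] The function $\phi$ satisfies a non-trivial homogeneous linear differential equation with coefficients rational in $z$ and $z^\alpha$.
\end{itemize}
If $\alpha$ is irrational, they are also equivalent to the following statement.
\begin{itemize}
\item[(d)] There is a non-zero polynomial $P$ such that $P(z,\phi,\phi',\dots,\phi^{(n)})=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{thm_images} shows that (a) implies (b), and (b) clearly implies (c). Statement (d) says that $\phi$ and its derivatives generate a field of finite transcendence degree over $\c$, so (c) implies (d). We now assume that (a) fails.

Put $f(s):=\phi(e^{s-\pi\i})$, $w:=e^{\alpha s}$ and $\mathfrak q:=e^{2\pi\i\alpha}$. For real $s$ the numbers $f(s)$ and $f(s+2\pi\i)$ are conjugate, so \eqref{bc} gives
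\begin{equation}\label{rotation}
f(s+2\pi\i)=r(w)f(s),\qquad r(w):=\frac{1+\bar vw}{1+vw}.
\end{equation}
This identity extends $f$ meromorphically to $\c$. The shift $s\mapsto s+2\pi\i$ multiplies $w$ by $\mathfrak q$. The zero $-v$ and the pole $-\bar v$ of $r$ lie in different orbits of this multiplication, because $v^2=\mathfrak q^{-k}$ is equivalent to $\alpha(\rho+k)\in\zz$.

Suppose first that $\alpha=m/n$ in lowest terms. Then $f(s+2\pi\i n)=r_n(w)f(s)$, where $r_n(w):=\prod_{j=0}^{n-1}r(\mathfrak q^jw)$. The function $r_n$ is not constant, since its zeros and poles lie in different orbits. An equation as in (c), written in the variable $s$, has coefficients of period $2\pi\i n$. So it would be satisfied by all the functions $r_n^Nf$, $N\ge0$. These are linearly independent, and therefore (c) fails.

Suppose now that $\alpha$ is irrational and that (d) holds. We use the classical argument of H\"older; see \cite{Ishizaki,HS} for general results of this type. Let $y_j:=(\d/\d s)^{j}(f'/f)$. For some $N$ the functions $y_0,\dots,y_N$ are algebraically dependent over $\c(w)$. By \eqref{rotation},
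$$
y_j(s+2\pi\i)=y_j(s)+b_j(w),\qquad b_j:=(\d/\d s)^{j+1}\ln r(e^{\alpha s}).
$$
The rational function $b_j$ has poles of order exactly $j+1$ at $-v$ and $-\bar v$, and no other poles.

Among the non-zero polynomials $Q(w;Y_0,\dots,Y_N)$ over $\c(w)$ which vanish at $(y_0,\dots,y_N)$, choose one whose leading monomial in the degree-lexicographic order is as small as possible. Normalize its leading coefficient to be one. The polynomial $Q(\mathfrak qw;Y_0+b_0,\dots,Y_N+b_N)$ vanishes at the same point and has the same leading term. By minimality it equals $Q$.

Let $d\ge1$ be the degree of $Q$, and let $Q_d$ and $Q_{d-1}$ be its two highest homogeneous parts. Comparing terms of degree $d$, we see that the coefficients of $Q_d$ are invariant under $w\mapsto\mathfrak qw$. They are therefore constants, as $\mathfrak q$ is not a root of unity. Comparing terms of degree $d-1$ gives
$$
Q_{d-1}(w;Y)-Q_{d-1}(\mathfrak qw;Y)=\sum_jb_j(w)\,\frac{\partial Q_d}{\partial Y_j}(Y).
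$$
Take the coefficient of a monomial which occurs in one of the derivatives on the right. We obtain a rational function $A$ and constants $c_j$, not all zero, such that
$$
A(w)-A(\mathfrak qw)=\sum_jc_jb_j(w).
$$
The right-hand side has exactly one pole in the orbit $\{-v\mathfrak q^m:m\in\zz\}$. If $A$ has no pole in this orbit, neither does the left-hand side. Otherwise, let $m_1$ and $m_2$ be the smallest and the largest $m$ for which $-v\mathfrak q^m$ is a pole of $A$. The left-hand side then has poles at both $m=m_1-1$ and $m=m_2$. In either case we have a contradiction, so (d) fails, and with it (c).
\end{proof}

Statement (d) cannot be added to the list when $\alpha$ is rational. In that case $\phi$ can always be expressed through the Clausen function \cite[Theorem 2]{Kuz2011}.

\section{Brownian motion with drift and tempered stable processes}\label{sec_drift}

The representation also suggests where to look for new solvable processes: we give $B$ a drift. Keep $(\alpha,\rho)$ as in \eqref{adm}, write $\hat\rho:=1-\rho$, and define
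$$
\psi(z):=\cos\big(\alpha\arccos z-\pi\alpha\hat\rho\big),\qquad z\in\c\setminus\big((-\infty,-1]\cup[1,\infty)\big).
$$
Here $0<\re(\arccos z)<\pi$. This function is $O(|z|^\alpha)$ at infinity. For $u>0$,
$$
\im\,\psi(-\cosh u+\i0)=\sin(\pi\alpha\rho)\sinh(\alpha u),\qquad
\im\,\psi(\cosh u+\i0)=-\sin(\pi\alpha\hat\rho)\sinh(\alpha u).
$$
We apply Cauchy's formula to $\psi''$ and use $\int_0^\infty e^{-x\cosh u}\sinh(\alpha u)\sinh u\,\d u=\alpha K_\alpha(x)/x$, where $K_\alpha$ is the modified Bessel function. This gives $\psi''(z)=-\int_\r x^2e^{-zx}\nu(x)\,\d x$ for $|\re(z)|<1$, with
$$
\nu(x):=\frac{\alpha K_\alpha(|x|)}{\pi|x|}\Big(\sin(\pi\alpha\rho){\mathbf 1}_{\{x>0\}}+\sin(\pi\alpha\hat\rho){\mathbf 1}_{\{x<0\}}\Big).
$$
Hence, for each $b=\cos\lambda_0$ with $0<\lambda_0<\pi$, there is a L\'evy process $\tilde X$ with L\'evy density $e^{-bx}\nu(x)$ such that
$$
\e\big[e^{-z\tilde X_t}\big]=e^{-t(\psi(z+b)-\psi(b))},\qquad z\in\i\r .
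$$
Its small jumps behave like those of $X$, and its tails are exponential. Up to scaling of space and time, $\alpha=1$ gives the normal inverse Gaussian processes, and $\alpha=1/2$ gives the differences of two independent inverse Gaussian subordinators. We write $\tilde S$ for the supremum of $\tilde X$.

Let $\ds$ be the double sine function with periods $1$ and $\alpha$. We need the following properties, see \cite{KK}. It is meromorphic, its zeros and poles are real and lie outside $(0,1+\alpha)$, and
\begin{equation}\label{ds}
\ds(z+1)=\frac{\ds(z)}{2\sin(\pi z/\alpha)},\qquad \ds(z+\alpha)=\frac{\ds(z)}{2\sin(\pi z)},\qquad \ds(z)\ds(1+\alpha-z)=1 .
\end{equation}
Moreover, for fixed real $c$, we have $\ln|\ds(c+z)\ds(c-z)|=O(|\im(z)|)$ as $|\im(z)|\to\infty$ with $\re(z)$ bounded.

Given $q>0$, define $\chi\in[0,\pi/\alpha)\cup\i(0,\infty)$ by $\cos(\alpha\chi)=q-\psi(b)$. Put
$$
D_\rho(\lambda):=\prod_{\epsilon_1,\epsilon_2=\pm1}\ds\left(\frac{1+\alpha+\alpha\rho}{2}+\frac{\alpha}{2\pi}(\epsilon_1\lambda+\epsilon_2\chi)\right).
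$$

\begin{theorem}\label{thm_drift}
${}$
\begin{itemize}
\item[(i)] Let $\alpha\le1$, and let $\xi$ be the exit process of a planar Brownian motion which starts at $0$ and has drift $-e^{\i\alpha(\pi-\lambda_0)}$. Then $\sign(\xi_t)$ and $\sign(-\tilde X_t)$ have the same finite-dimensional distributions.
\item[(ii)] For all $\alpha\in(0,2)$, $q>0$ and $\re(z)\ge0$,
\begin{equation}\label{WHtilde}
\e\big[e^{-z\tilde S_{\ee(q)}}\big]=\frac{D_\rho(\lambda)}{D_\rho(\lambda_0)},\qquad\textnormal{where }\ \cos\lambda=z+b,\quad|\re(\lambda)|<\pi .
\end{equation}
\item[(iii)] If $v$ lies on a mirror of $W$, then $D_\rho$ is a ratio of finite products of sines, and \eqref{WHtilde} is an elementary function of $q$ and $z$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $\alpha\le1$ the construction of $\tilde X$ is valid for all $\rho\in[0,1]$. For $\zeta=te^{\pi\i\alpha\rho}\in\overline W$, let $\mu_\zeta$ be the law of $-\tilde X_t$. If $\rho=0$, then $-\tilde X$ is strictly increasing, and if $\rho=1$ it is strictly decreasing. Indeed, for $\alpha<1$ it has infinitely many jumps, all of one sign, and no drift, since $\psi(z)=O(|z|^\alpha)$. For $\alpha=1$ it is a pure drift. So the kernel $\Lambda(\zeta,\cdot):=\mu_\zeta$ from $\partial W$ to $\r$ preserves signs.

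Let ${\mathbf n}(\lambda):=(\cos\alpha(\pi-\lambda),\sin\alpha(\pi-\lambda))$. We regard $\zeta$ as a vector in $\r^2$ and write $\langle\cdot,\cdot\rangle$ for the bilinear scalar product. Then $\psi(\cos\lambda)=\langle v,{\mathbf n}(\lambda)\rangle$. For $z\in\i\r$ and $\lambda=\arccos(z+b)$ this gives
$$
\int_\r e^{zy}\mu_\zeta(\d y)=\exp\big(-\langle\zeta,{\mathbf n}(\lambda)-{\mathbf n}(\lambda_0)\rangle\big).
$$
As a function of $\zeta$, this is bounded on $\overline W$. Since $\langle{\mathbf n},{\mathbf n}\rangle=1$, it is annihilated by $\frac12\Delta-\langle{\mathbf n}(\lambda_0),\nabla\rangle$, which is the generator of our Brownian motion. The drift belongs to $-W$, so the exit times are finite. Optional stopping now gives $\Pi_t\Lambda=\Lambda\tilde P_t$, where $\tilde P_t$ is the semigroup of $-\tilde X$. We conclude as in Theorem \ref{thm_main}(i).

(ii) The function $D_\rho$ is even, so it is a meromorphic function of $\cos\lambda\in\c\setminus(-\infty,-1]$. We check that it has no zeros or poles when $\re(z)\ge0$. A zero or a pole requires that one of the numbers $\alpha(\lambda\pm\chi)$ be real and of modulus at least $\pi(1+\alpha\hat\rho)$. If $\chi$ is imaginary, this is impossible, because $\alpha|\re(\lambda)|<\pi\alpha<\pi(1+\alpha\hat\rho)$. If $\chi$ is real, then $\lambda$ must be real, and so $|\lambda|\le\lambda_0$. Since $q>0$, we also have $\alpha\chi<\pi-|\alpha\lambda_0-\pi\alpha\hat\rho|$. Thus $\alpha(|\lambda|+\chi)<\pi(1+\alpha\hat\rho)$, as required.

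In the same way, $D_{\hat\rho}(\pi-\lambda)$ defines a holomorphic and zero-free function for $\re(z)\le0$. For both functions, the logarithm of the modulus is $O(\ln|z|)$ as $z\to\infty$ in the corresponding half-plane.

Put $x:=\alpha\lambda/(2\pi)$, $y:=\alpha\chi/(2\pi)$ and $c:=(1+\alpha\hat\rho)/2$. By the last identity in \eqref{ds},
$$
D_\rho(\lambda)=\prod_{\pm}\frac{1}{\ds(c+x\pm y)\,\ds(c-x\pm y)},\qquad
D_{\hat\rho}(\pi-\lambda)=\prod_\pm\ds(c+x\pm y)\,\ds(c+\alpha-x\pm y).
$$
The second identity in \eqref{ds} then gives, for $z\in\i\r$ and $\lambda=\arccos(z+b)$,
$$
D_\rho(\lambda)D_{\hat\rho}(\pi-\lambda)=\prod_\pm\frac1{2\sin\pi(c-x\pm y)}=\frac{1}{2\big(q+\psi(z+b)-\psi(b)\big)} .
$$

Let $\phi_q(z)$ be the left-hand side of \eqref{WHtilde}, and let $\hat\phi_q(z)$ be the same function for $-\tilde X$. By the Wiener-Hopf factorization \cite[Section 45]{Sato},
$$
\phi_q(z)\hat\phi_q(-z)=\frac{q}{q+\psi(z+b)-\psi(b)},\qquad z\in\i\r,
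$$
and both factors are Laplace transforms of infinitely divisible laws on $[0,\infty)$ with zero drift. In particular they are zero-free, and their logarithms are $o(|z|)$ in the closed right half-plane.

The function equal to $D_\rho(\lambda)/\phi_q(z)$ for $\re(z)\ge0$, and to $\hat\phi_q(-z)/(2qD_{\hat\rho}(\pi-\lambda))$ for $\re(z)\le0$, is therefore entire and zero-free. The logarithm of its modulus is harmonic and $o(|z|)$, so the function is constant. Its value at $z=0$ is $D_\rho(\lambda_0)$.

(iii) By the last identity in \eqref{ds},
$$
D_\rho(\lambda)=\prod_\pm\frac{\ds(c+x\pm y+\alpha\rho)}{\ds(c+x\pm y)} .
$$
On a mirror we have $\alpha\rho=l-k\alpha$, and the first two identities in \eqref{ds} reduce each ratio to finitely many sines.
\end{proof}

For example, when $k=l=1$ we obtain
$$
D_\rho(\lambda)=\frac{\cos(\alpha\lambda)-\cos(\alpha\chi)}{\cos\lambda-\cos\chi},
$$
which is the tempered version of $(1-z^\alpha)/(1-z)$.

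The verification in part (ii) follows the method used for stable processes in \cite{KK}. Integral formulas for the Wiener-Hopf factors are known for all processes with completely monotone jumps \cite{Rogers,Kwasnicki}, a class which includes $\tilde X$. The point of \eqref{WHtilde} is that these integrals can be evaluated for every $q$. The same product of four double sine functions appears in the boundary two-point function of Liouville field theory \cite{FZZ}.

\section{Conclusion and open problems}\label{section_conclusion}

The parameters of a stable process are two angles. The index gives the opening of a wedge, the positivity parameter gives a direction inside it, and Doney's classes are the directions of the mirrors. By Theorem \ref{thm_converse}, when $\alpha$ is irrational these are the only directions in which the Wiener-Hopf factor can be expressed through differentially algebraic functions. We end with three questions that our arguments do not settle.

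\medskip
\noindent{\bf Problem 1.} Theorem \ref{thm_drift}(ii) holds for all $\alpha\in(0,2)$, but we have obtained the Brownian representation of $\tilde X$ only for $\alpha\le1$. Is there an analogue of Theorem \ref{thm_main}(ii) for Brownian motion with drift in a non-convex wedge?

\medskip
\noindent{\bf Problem 2.} Our reflected Brownian motion is pushed in the same direction on both sides of $W$. Two different directions should correspond to a stable process whose positivity parameter changes when it changes sign. Can this be proved, and does it identify the angle conditions of \cite{DM,BEFHR} with Doney's condition for such a process?

\medskip
\noindent{\bf Problem 3.} Theorem \ref{thm_converse} concerns the supremum at an exponential time. For which $(\alpha,\rho)$ does the density of $S_1$ satisfy an algebraic differential equation?

\end{document}
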